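\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{defi}[equation]{Definition}
\newenvironment{remark}{\refstepcounter{equation}\trivlist
\item[\hskip\labelsep{\bfseries Remark \theequation.}]}{\endtrivlist}
\newenvironment{demo}{\noindent\textbf{Proof.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Prescription of the whole spectrum of the Laplacian\\ in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
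\begin{document}
\maketitle
{\small
\textsc{R\'esum\'e.---}
Sur une vari\'et\'e compacte de dimension $n\geq2$ priv\'ee d'un point, on
prescrit le laplacien tout entier, \`a \'equivalence unitaire pr\`es, par une
m\'etrique lisse, compl\`ete, de volume fini et de classe conforme donn\'ee. Le
spectre prescrit est simple, contient la valeur propre nulle, et ses lacunes
doivent \^etre assez petites \`a l'infini.

\medskip
\textsc{Abstract.---}
On a closed manifold of dimension $n\geq2$ with one point removed, we prescribe
the Laplacian up to unitary equivalence by a smooth complete metric of finite
volume in a given conformal class. We obtain every nonnegative self-adjoint
operator with simple spectrum and nonzero kernel whose spectral gaps are small
enough at infinity. This includes every such operator whose spectrum contains a
half-line. It also includes, with no additional eigenvalue, every infinite
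increasing sequence starting at $0$ whose gaps shrink fast enough.

Keywords: Laplacian, inverse spectral problem, spectral measure, conformal
geometry, cusps.

MSC2020: 58J50, 58J53, 34A55, 53C18}

\section{Introduction}

Y.~Colin de Verdi\`ere proved in \cite{cdv87} that on a closed manifold of
dimension at least three nothing restricts a finite number of eigenvalues of the
Laplacian, and J.~Lohkamp \cite{lo96} that the volume can be imposed as well.
Analogous results are due to P.~Gu\'erini \cite{gu04} for differential forms and
to M.~Dahl \cite{da05} for spinors. P.~Jammes \cite{ja08} then showed that in
degrees $2\leq p\leq n-2$, $p\neq n/2$, finitely many simple eigenvalues and the
volume can be prescribed without leaving a given conformal class; he studied
multiplicities in \cite{ja11}. These constructions push the unwanted eigenvalues
above a chosen level and leave them uncontrolled. On a closed manifold the whole
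spectrum is indeed strongly constrained. It obeys Weyl's law, its heat trace has
a complete expansion, and in dimensions two and three it determines the metric
up to a compact set (\cite{ops88}; \cite{an91} and \cite{lwz26}).

On a half-line, by contrast, the theory of Gel'fand and Levitan \cite{gl51}
prescribes the entire spectral measure of a Schr\"odinger operator. In higher
dimension, particular features of a noncompact problem have been prescribed:
the essential spectrum of a Neumann Laplacian \cite{hss91}, finitely many
spectral gaps (\cite{po03}, \cite{kh12}), embedded eigenvalues or embedded
singular continuous spectrum (\cite{jl19}, \cite{jl20}), and the asymptotics of
the counting function of a singular metric \cite{cpr}. To our knowledge, no
previous result prescribes the Laplacian of a complete manifold of dimension at
least two in its entirety. The difficulty is that every open set carries
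infinitely many modes of its own, and each of them has to be put in the right
place. We show that this can be done, by conformal deformations alone, as soon
as one point is removed from the manifold. The theorem concerns functions and
holds in every dimension $n\geq2$, so it addresses a degree and some dimensions
that \cite{ja08} has to exclude.

We write $\Delta_g\geq0$ for the Laplacian on functions. It is essentially
self-adjoint on $C_c^\infty$ when $g$ is complete. For a measure $\mu$ on
$[0,\infty)$, let $A_\mu$ be multiplication by $\lambda$ in $L^2(\mu)$. A
nonnegative self-adjoint operator has \emph{simple spectrum} if it has a cyclic
vector, that is, if it is unitarily equivalent to $A_\mu$ for some finite
measure $\mu$.

\begin{theo}\label{th}
Let $M$ be a closed connected manifold of dimension $n\geq2$, let $\mathcal C$
be a conformal class on $M$, let $x_0\in M$, and put $X=M\setminus\{x_0\}$.
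There is a nonincreasing function $\ell:[0,\infty)\to(0,1]$ with the following
property. Let $\mu$ be a finite Borel measure on $[0,\infty)$ such that
$\mu(\{0\})>0$ and
\begin{equation}\label{gap}
\mu\big((\lambda,\lambda+\ell(\lambda))\big)>0\quad
\text{for all sufficiently large }\lambda .
\end{equation}
Then there is a smooth metric $g$ on $X$ such that
\begin{itemize}
\item $g$ is conformal to the metrics of $\mathcal C$;
\item $g$ is complete and has finite volume;
\item $\Delta_g$ is unitarily equivalent to $A_\mu$.
\end{itemize}
\end{theo}

The first consequence is a version of Colin de Verdi\`ere's theorem for infinite
sequences of simple eigenvalues.

\begin{cor}\label{cor1}
Let $0=\nu_0<\nu_1<\nu_2<\cdots$ tend to infinity, with
$\nu_{k+1}-\nu_k<\ell(\nu_{k+1})$ for all large $k$. Then $X$ has a complete
metric of finite volume, conformal to $\mathcal C$, whose spectrum is discrete
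and satisfies $\lambda_k=\nu_k$ for every $k\geq0$.
\end{cor}

The next one does not involve $\ell$.

\begin{cor}\label{cor2}
Every nonnegative self-adjoint operator with simple spectrum and nonzero kernel,
whose spectrum contains a half-line, is unitarily equivalent to the Laplacian of
a complete metric of finite volume on $X$ conformal to $\mathcal C$.
\end{cor}

For example, $\R^n$ has a complete conformally flat metric with an orthonormal
basis of eigenfunctions whose eigenvalues are exactly the nonnegative rationals,
each taken once. It has another whose spectrum is $[0,\infty)$ and is purely
singular continuous on the orthogonal complement of the constants.

\begin{cor}\label{cor3}
There is a single sequence $\nu_k\to\infty$ such that every closed connected
manifold, of every dimension $n\geq2$, carries after removal of a point a
complete metric of finite volume with discrete spectrum $(\nu_k)$.
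\end{cor}

\begin{remark}
The atom at $0$ is forced by the finiteness of the volume. Some condition on the
gaps is also necessary. A complete noncompact manifold contains minimizing
geodesics of any length $L+2$. Along one of them, take polar coordinates
$(\varrho,\theta)$ centred at its origin, with volume density $J$, and cutoffs
$\chi$ and $a$. The functions
$u=J^{-1/2}\chi((\varrho-1)/L)\,a(\theta)e^{ik\varrho}$ satisfy
$\|(\Delta-k^2)u\|\leq(Ck/L+C_L)\|u\|$. So the spectral gaps near $\lambda$
always have length $o(\sqrt\lambda)$. Our function $\ell$ comes from a
compactness argument. It is not explicit, and we do not know the optimal rate.
\end{remark}

\begin{remark}
The volume can be taken arbitrarily small. It cannot be prescribed freely,
because the conformal upper bounds of \cite{esi86} and \cite{ko93} persist on
$X$. We do not prescribe multiplicities. For forms, the theorem prescribes the
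Hodge Laplacian on the closure of $dC_c^\infty(X)$. On an oriented surface it
therefore prescribes the Hodge Laplacian in all degrees, away from its kernel.
The other degrees are not treated here.
\end{remark}

The proof raises, one unit at a time, the level below which the spectrum is
prescribed. In Section~\ref{sec:real} we define \emph{realizations}
$(g,\sigma,b)$. Here $g$ is a complete metric on $X$ conformal to $\mathcal C$,
and $\sigma$ belongs to a weakly closed set $\cM_b$ of measures on $[0,b]$. For
$\lambda\leq b$ the metric has a distinguished solution $e_\lambda$ of
$\Delta e_\lambda=\lambda e_\lambda$, and
$\xi\mapsto\int\xi e_\lambda\,d\sigma$ identifies $A_\sigma$ with the part of
$\Delta_g$ in $[0,b]$. Given a compact set $K\subset X$, an integer $j$ and
$\eps>0$, we call a second realization, of level at least $b$,
\emph{$(K,j,\eps)$-close} to the first if
$$\|\log(\tilde g/g)\|_{C^j(K)}\leq\eps,\qquad
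\|\tilde e_\lambda-e_\lambda\|_{L^2(K)}\leq\eps\quad(0\leq\lambda\leq b),$$
where the norms are those of a fixed metric of $\mathcal C$. The two key steps
are as follows.

\begin{lem}\label{key1}
Let $(g,\sigma,b)$ be a realization and let $K,j,\eps$ be given. Every
$\tilde\sigma\in\cM_b$ in a weak neighbourhood of $\sigma$ belongs to a
$(K,j,\eps)$-close realization $(\tilde g,\tilde\sigma,b)$.
\end{lem}

\begin{lem}\label{key2}
Let $(g,\sigma,b)$ be a realization and let $K,j,\eps$ be given. There is a
$(K,j,\eps)$-close realization $(\tilde g,\sigma+\tau,b+1)$, where $\tau$ is
finitely supported in $(b,b+1]$.
\end{lem}

\begin{remark}
Several tools are classical. The transformation of Section~\ref{sec:GL} is that
of Gel'fand and Levitan in operator form; compare \cite{sa94} and, for a single
atom, the double commutation method \cite{gt96}. The separation of the radial
part in a cusp comes from \cite{lp76} and \cite{cdv83}. The destruction of cusp
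forms by perturbation comes from \cite{cdv83} and \cite{ps85}, and the use of
stability from \cite{cdv86}. The main new point is that reshaping the cusp also
changes the nonradial waves, and these alter the data from which the shape was
computed. We show that beyond a depth $R$ this influence is doubly exponentially
small, whereas the inverse problem loses only $\exp(R^m)$. A fixed point argument
then gives an exact solution.
\end{remark}

\section{Spectral measures of a conformal cusp}

\subsection{Cusps and generalized eigenfunctions}

From now on all functions are real. By a theorem of J.~Cao \cite{ca91} and
M.~G\"unther \cite{gu93}, $\mathcal C$ contains a smooth metric $g_0$ whose
determinant in normal coordinates at $x_0$ equals $1$ on a neighbourhood of
$x_0$. (For $n=2$, use isothermal coordinates.) Put
$t=-\log\operatorname{dist}_{g_0}(\cdot,x_0)$. A punctured neighbourhood of $x_0$
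is then conformal to a half-cylinder with metric $dt^2+h_t$. The metrics $h_t$ on
$S^{n-1}$ all have the round volume form and converge to the round metric. Their
first positive eigenvalues are therefore at least some $\kappa^2>0$.

A \emph{cusp metric} is a smooth metric on $X$, conformal to $g_0$, which near
$x_0$ has the form
\begin{equation}\label{cusp}
dr^2+f(r)^2h_{t(r)},\qquad dt=dr/f,\qquad r\in[0,\infty),
\end{equation}
with $f\to0$ at infinity. It is complete. Its \emph{profile} is
$w=\Vol(S^{n-1})f^{n-1}$ and its \emph{potential} is $V=(\sqrt w)''/\sqrt w$. Let
$X_0$ be the complement of $\{r>0\}$. The origin of $r$ can be pushed as far out
as we like, and we always assume that $X_0$ contains a fixed closed ball $K_0$.

On the end, write $u=\psi_u(r)/\sqrt w+u^\perp$, where $u^\perp$ has mean zero on
each slice. This decomposition is orthogonal for the norm and for the energy. The
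Laplacian acts on $\psi_u$ as $-\partial_r^2+V$, and on each slice
\begin{equation}\label{perp}
\int|\nabla u^\perp|^2\geq\kappa^2f^{-2}\int|u^\perp|^2 .
\end{equation}

We shall need to vary $w$ and $V$ independently. A \emph{model} consists of
\begin{itemize}
\item a cusp metric, restricted to a neighbourhood of $X_0$;
\item a continuous positive extension $w$ of its profile to $[0,\infty)$, tending
to $0$;
\item a smooth extension $V$ of its potential to $[0,\infty)$.
\end{itemize}
A function on a model is a triple $u=(u|_{X_0},u^\perp,\psi_u)$, where $u^\perp$
lives on the end \eqref{cusp} defined by $w$. The operator $H$ of the model is
the Laplacian on the first two components and $-\partial_r^2+V$ on the third. For
$\psi_u$ of bounded support, its quadratic form is
$$Q(u)=\int_{X_0}|\nabla u|^2+\int_{r>0}|\nabla u^\perp|^2
+\int_0^\infty(\psi_u'^2+V\psi_u^2)\,dr+\frac{w'(0)}{2w(0)}\psi_u(0)^2 .$$
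If $w$ is smooth and $V=(\sqrt w)''/\sqrt w$ everywhere, the model is a cusp
metric and $H$ is its Laplacian.

Let $\cH_r$ be the Hilbert space of square integrable triples in which $\psi_u$
is restricted to $(0,r)$, with scalar product $\langle\cdot,\cdot\rangle_r$. The
whole of $u^\perp$ is counted in $\cH_r$. Let $\cV_r$ be the space of triples of
class $H^1$ which match along $\partial X_0$ and satisfy $\psi_u=0$ on
$[r,\infty)$. Let $\cV$ be the space of pairs $(u|_{X_0},u^\perp)$ of class $H^1$
whose traces on $\partial X_0$ differ by a constant. It contains $\cV_0$ as a
hyperplane. By \eqref{perp}, the inclusions $\cV\subset\cH_0$ and
$\cV_r\subset\cH_r$ are compact.

A \emph{$z$-mode} is a solution of $Hu=zu$ with $(u|_{X_0},u^\perp)\in\cV$; no
condition is put on $\psi_u$ at infinity. A nonzero mode with $\psi_u=0$ is a
\emph{cusp form}. Consider the bilinear form
$\mathfrak a_z(u,u_1)=\int(\nabla u\cdot\nabla u_1-zuu_1)$ on $\cV$, and the
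operator $T_z:\cV\to\cV_0^*$ that it defines. An element $u$ of $\ker T_z$
extends to a unique mode. The Cauchy data of $\psi_u$ at $0$ are determined by
the mean of $u$ on $\partial X_0$ and by the flux $\mathfrak a_z(u,u_1)$, where
$u_1\in\cV$ has mean $1$ on $\partial X_0$. The operator $T_z$ is Fredholm of
index $1$, and its cokernel consists of the cusp forms and $0$. Hence
\begin{equation}\label{dim}
\dim\{z\text{-modes}\}=1+\dim\operatorname{span}\{\text{cusp forms of eigenvalue }z\}.
\end{equation}
Cusp forms are eigenfunctions of $Q$ on $\cV_0$, so below any level they span a
space of finite dimension.

Suppose that a cusp metric has no cusp form with eigenvalue in $[0,B]$. By
\eqref{dim} and unique continuation, it has a unique continuous family of
$z$-modes $(e_z)_{0\leq z\leq B}$ such that $e_0=1$ and the $g_0$-average of
$e_z^2$ over $K_0$ is $1$. We write $\psi_z$ for $\psi_{e_z}$.

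Now fix a cusp metric $g$ with $w\leq\exp(-r^{1/5})$ for large $r$, and a smooth
function $\varphi$ supported in the interior of $X_0$. Put
$$\eps_R=\exp(-\exp R^{1/6}).$$
Let $\cF_R$ be the set of continuous positive functions $\tilde w$ which equal
$w$ on $[0,R]$ and are at most $\exp(-r^{1/5})$ on $[R,\infty)$. An
\emph{$R$-perturbation} of $g$ is a model whose metric near $X_0$ is
$e^{2s\varphi}g$ with $|s|\leq\sqrt{\eps_R}$, and whose profile lies in $\cF_R$.

\begin{lem}\label{modes}
Let $B>0$. The following hold for large $R$, uniformly over the $R$-perturbations
and over $z,z'\in[0,B]$.
\begin{itemize}
\item[(a)] For a fixed $r_2$ and all large $\varrho$, every $z$-mode satisfies
$$\|u^\perp\|_{H^1(r\geq\varrho-1)}\leq\eps_\varrho\,\|u^\perp\|_{L^2(r\leq r_2+1)}.$$
\item[(b)] If $g$ has no cusp form in $[0,B]$, neither has the perturbation. It
has a continuous family of normalized modes $\tilde e_z$ with $\tilde e_0=1$ on
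$X_0$. The restriction of $\tilde e_z$ in $H^1(X_0)$ and the numbers
$\tilde\psi_z(0)$, $\tilde\psi_z'(0)$, $\langle\tilde e_z,\tilde e_{z'}\rangle_0$
differ by $O(\sqrt{\eps_R})$ from those of $g$. These numbers depend continuously
on $\tilde w$ for locally uniform convergence, uniformly in $z,z'$.
\end{itemize}
\end{lem}

\begin{demo}
(a) This is an Agmon estimate. Choose $r_2$ so that beyond $r_2$ all the profiles
considered satisfy $\tilde w\leq\exp(-r^{1/5})$ and
$\kappa^2\tilde f^{-2}\geq2B$. Let $\Phi(r)$ vanish for $r\leq r_2$, rise
linearly to $1$ at $r_2+1$, and afterwards equal
$\exp\big(\frac\kappa2\int_{r_2+1}^{\min(r,\varrho-1)}\tilde f^{-1}\big)$. Testing
the equation with $\Phi^2u^\perp$ gives
$$\int|\nabla(\Phi u^\perp)|^2=\int(z\Phi^2+\Phi'^2)|u^\perp|^2 .$$
By \eqref{perp}, the part of the right side over $r\geq r_2+1$ is at most $3/4$
of the left side. On $r\geq\varrho-1$ the function $\Phi$ is constant, and it
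exceeds $\eps_\varrho^{-2}$ when $\varrho$ is large. This proves (a).

(b) Let $L_z(u)$ be the $g_0$-average of $ue_z$ over $K_0$. The map
$(T_z,L_z):\cV\to\cV_0^*\times\R$ is an isomorphism and is continuous in $z$.
Take a nonzero $z$-mode of the perturbation, and cut off its component $u^\perp$
between $R-1$ and $R$. By (a), we obtain a nonzero $u\in\cV$ with
$\|T_zu\|\leq C\sqrt{\eps_R}\|u\|_{\cV}$. Therefore
$$\|u-L_z(u)e_z\|_{\cV}\leq C\sqrt{\eps_R}\,\|u\|_{\cV}.$$
In particular $L_z(u)\neq0$. So the $z$-modes form a line, and by \eqref{dim}
there is no cusp form. We fix the sign of $\tilde e_z$ by $L_z(\tilde e_z)>0$.
The estimates follow from the last inequality, from (a), and from the expression
of the Cauchy data by the mean and the flux. Finally, let profiles and
eigenvalues converge. The normalized modes are bounded in $H^1$ and have
uniformly small tails by (a). Every limit point is the normalized mode of the
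limit, which proves continuity.
\end{demo}

\subsection{Removing and inserting a measure}\label{sec:GL}

Consider a model with no cusp form in $[0,B]$, a continuous family of nonzero
modes $e_z$ with $e_0=1$ on $X_0$, and a finite measure $\sigma$ on $[0,B]$.
Write $A=A_\sigma$, and let $\Psi(r)\in L^2(\sigma)$ be the function
$\lambda\mapsto\psi_\lambda(r)$, so that $\Psi''=(V-A)\Psi$. Define
$$P\xi=\int\xi(\lambda)e_\lambda\,d\sigma(\lambda),$$
and let $P_r:L^2(\sigma)\to\cH_r$ be its restriction, a Hilbert--Schmidt
operator. Put
$$N(r)=1-P_r^*P_r,\qquad \gamma_u(r)=P_r^*u .$$
With $a\otimes b=a\langle b,\cdot\rangle$, we have $N'=-\Psi\otimes\Psi$ and
$\gamma_u'=\psi_u\Psi$. Green's formula gives
\begin{equation}\label{green}
\gamma_{Hu}=A\gamma_u+\psi_u\Psi'-\psi_u'\Psi,\qquad
NA-AN=\Psi\otimes\Psi'-\Psi'\otimes\Psi ,
\end{equation}
where the second identity is the first one applied to $u=P\xi$.

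Wherever $N$ is positive definite, written $N>0$, we set
\begin{equation}\label{defs}
\begin{gathered}
D=N^{-1}\geq1,\qquad Y=D\Psi,\qquad
\Theta=\langle Y,\Psi\rangle=-(\log\det N)'\geq0,\\
q=V+2\Theta',\qquad u^\circ=\psi_u+\langle Y,\gamma_u\rangle,\qquad y_z=e_z^\circ .
\end{gathered}
\end{equation}
We call $q$ the \emph{reduced potential}. It describes what remains of the cusp
once $\sigma$ has been removed from the spectrum. Since $Y=\Psi+P_r^*P_rY$, the
vector $Y(r)$ is the function $\lambda\mapsto y_\lambda(r)$. For $u\in\cV_r$ we
write $\hat u=P_r^*u$ and
$$\cB_z(u)=Q(u)-z\|u\|^2-\int(\lambda-z)\,\hat u(\lambda)^2\,d\sigma(\lambda).$$

\begin{lem}\label{GL}
\begin{itemize}
\item[(a)] Where $N>0$, we have $D'=Y\otimes Y$, $Y''=(q-A)Y$, and
\begin{equation}\label{inter}
(Hu)^\circ=-(u^\circ)''+qu^\circ,\qquad
\langle D\gamma_u,\gamma_u\rangle'=(u^\circ)^2-\psi_u^2 .
\end{equation}
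In particular $y_z''=(q-z)y_z$.
\item[(b)] Suppose that $N(R+1)>0$. Let $\tilde q$ be smooth on $[0,\infty)$ and
equal to $q$ on $[0,R]$. Then $V$ can be modified on $(R,\infty)$ so that it
remains smooth, $N>0$ everywhere, and the reduced potential is $\tilde q$.
\item[(c)] Suppose that $N(r)>0$, and let $z\in[0,B]$. The form $\cB_z$ has a
nonzero kernel on $\cV_r$ if and only if $y_z(r)=0$.
\end{itemize}
\end{lem}

\begin{demo}
(a) First, $D'=-DN'D=Y\otimes Y$. Differentiating $NY=\Psi$ and using
\eqref{green}, we find $NY'=\Psi'+\Theta\Psi$ and
$$NY''=\Psi''+(\Theta\Psi)'+\langle\Psi,Y'\rangle\Psi,\qquad
NAY=A\Psi+\langle\Psi',Y\rangle\Psi-\Theta\Psi' .$$
The sum is $N(Y''+AY)=(V+2\Theta')\Psi=qNY$. Next,
$$(u^\circ)''=\psi_u''+(\Theta\psi_u)'+\langle Y',\Psi\rangle\psi_u
+q\langle Y,\gamma_u\rangle-\langle Y,A\gamma_u\rangle .$$
Substituting $A\gamma_u$ from \eqref{green} gives the first identity of
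\eqref{inter}. The second follows from $D'=Y\otimes Y$ and $D\gamma_u'=\psi_uY$.

(b) Solve $Y''=(\tilde q-A)Y$ with the given Cauchy data at $0$, and define
$$D=D(0)+\int_0^rY\otimes Y,\qquad\Psi=D^{-1}Y,\qquad
\Theta=\langle Y,\Psi\rangle,\qquad\tilde V=\tilde q-2\Theta' .$$
On $[0,R]$ these are the old objects. By \eqref{green}, the identity
$AD-DA=Y\otimes Y'-Y'\otimes Y$ holds at $r=0$. Its two sides have the same
derivative, so it holds everywhere. As in (a),
$$D\Psi''=Y''-(\Theta Y)'-\langle Y,\Psi'\rangle Y,\qquad
DA\Psi=AY-\langle Y',\Psi\rangle Y+\Theta Y',$$
and hence $\Psi''+A\Psi=\tilde V\Psi$. Thus $\Psi$ is the radial part of the
modes for the potential $\tilde V$. Since $(D^{-1})'=-\Psi\otimes\Psi$, the new
operator $N$ is $D^{-1}$.

(c) An element $u\in\cV_r$ lies in the kernel if and only if $u-P_r\hat u$ is the
restriction of a $z$-mode, say $ce_z$. Applying $P_r^*$ gives
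$\hat u=cD\gamma_{e_z}$, so that
$$u=c\,(e_z+P_rD\gamma_{e_z})=c\,(1-P_rP_r^*)^{-1}e_z .$$
Conversely, this function satisfies $u-P_r\hat u=ce_z$. For $c\neq0$ it is
nonzero, and its radial part at $r$ is $cy_z(r)$. So it belongs to $\cV_r$ exactly
when $y_z(r)=0$.
\end{demo}

We also record a consequence of completeness.

\begin{fact}\label{crit}
Let $g$ be a complete metric on $X$ and $\sigma$ a locally finite measure on
$[0,\infty)$. Let $e_\lambda$, for $\lambda\in\operatorname{supp}\sigma$, be
nonzero solutions of $\Delta e_\lambda=\lambda e_\lambda$, continuous in
$\lambda$ with values in $L^2_{\rm loc}$. Put $Fu(\lambda)=\int ue_\lambda$, and
suppose that $\|Fu\|_{L^2(\sigma)}\leq\|u\|$ for $u\in C_c^\infty$. Then $F$
extends to a contraction with dense range, and $F\chi(\Delta)=\chi(A_\sigma)F$
for every bounded Borel function $\chi$.
\end{fact}

\begin{demo}
We have $F\Delta=A_\sigma F$ on the core $C_c^\infty$. So $F$ intertwines the
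resolvents, and hence all bounded Borel functions. The closure of its range is
invariant under all bounded multiplications, so it is $L^2(S,\sigma)$ for some
Borel set $S$. Testing with countably many functions $u$ shows that $e_\lambda=0$
for almost every $\lambda\notin S$. Thus $S$ has full measure.
\end{demo}

\subsection{Realizations and control of the profile}\label{sec:real}

Fix $v>0$; it will be the inverse of the volume. For $b\geq1$, let $\cM_b$ be the
set of finite positive measures on $[0,b]$ such that
$$\sigma(\{0\})=v,\qquad\sigma\big((0,s)\big)\leq e^{-1/s}\quad(0<s\leq1).$$
This set is weakly closed. Let $d$ be the distance dual to the test functions
which are bounded by $1$ and $1$-Lipschitz. It induces the weak topology on
$\cM_b$, and closed balls are compact.

\begin{defi}\label{real}
A \emph{realization} $(g,\sigma,b)$ consists of a cusp metric $g$, a level
$b\geq1$ and a measure $\sigma\in\cM_b$ such that
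\begin{itemize}
\item[(i)] $g$ has no cusp form with eigenvalue in $[0,b]$;
\item[(ii)] $P$ is an isometry from $L^2(\sigma)$ onto the spectral subspace of
$\Delta_g$ for $[0,b]$;
\item[(iii)] the reduced potential satisfies $q=cr+O(1)$ for some $c>0$.
\end{itemize}
\end{defi}

Condition (iii) makes sense because $N>0$ whenever $P$ is an isometry. Indeed, in
that case
\begin{equation}\label{Ntail}
N(r)=\int_r^\infty\Psi\otimes\Psi .
\end{equation}
If $N(r)\xi=0$, then $\langle\Psi,\xi\rangle=0$ on $[r,\infty)$. Applying powers
of $-\partial_r^2+V$ gives $\langle\Psi,A^k\xi\rangle=0$ for all $k$. Hence
$\xi\Psi=0$ on $[r,\infty)$, and $\xi=0$ because no $\psi_\lambda$ vanishes
identically. As $1-N(r)$ is compact, $N(r)>0$. Formula \eqref{Ntail} also shows
that $q$ does not depend on the choice of $X_0$.

The inverse problem must produce a positive profile which decays. The next lemma
derives this from conditions that survive small perturbations. Take a model as in
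Section~\ref{sec:GL} and $\sigma\in\cM_b$ with $b<B$. We say that they satisfy
$(\star)$, with constants $C_0$ and $r_1\geq1$, if $N>0$ everywhere and
\begin{itemize}
\item $\sigma([0,b])\leq C_0$, $|q|\leq C_0(1+r)$, and $q\geq B+1$ on
$[r_1,\infty)$;
\item for $z\in[0,B]$, we have $C_0^{-1}\leq|y_z|\leq C_0$ on $[0,r_1]$, and
$C_0^{-1}\leq y_z'/y_z\leq C_0$ at $r_1$;
\item $\cB_B$ is positive definite on $\cV_0$.
\end{itemize}

\begin{lem}\label{profile}
Assume $(\star)$. Then $\cB_B$ is positive definite on every $\cV_r$, and
$\psi_0>0$. Put $W=\psi_0'/\psi_0$. For $r\geq1$,
\begin{equation}\label{decay}
\int_r^{r+1}W^2\leq Cr^3,\qquad\psi_0(r)^2\leq C\exp(-r^{1/4}/C),
\end{equation}
where $C$ depends only on $C_0,r_1,B,v$.
\end{lem}

\begin{demo}
\emph{Positivity.} Beyond $r_1$ we have $q-z\geq1$, so $|y_z|$ increases. Hence
$y_z$ has no zero. The minimum of $\cB_B$ on the $L^2$ unit sphere of $\cV_r$ is
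attained. It is continuous in $r$, on the right by compactness and on the left by
density. It is positive for $r=0$, and it never vanishes by Lemma~\ref{GL}(c). So
it is always positive. For nonzero $u\in\cV_r$ we then get
$$Q(u)=\cB_B(u)+\int\lambda\hat u^2\,d\sigma+B\big(\|u\|^2-\|\hat u\|^2\big)>0 .$$
If $\psi_0(r)=0$, the truncation of $e_0$ at $r$ would be an element of $\cV_r$
with $Q=0$. Therefore $\psi_0>0$.

\emph{The bound on $W$.} Define $\Pi:L^2(0,r)\to L^2(\sigma)$ by
$\Pi\eta=\int_0^r\eta Y$. Then $D(r)=D(0)+\Pi\Pi^*$ and $D(0)\geq1$, so
$$\int_0^r\Theta=\log\det\big(D(0)^{-1}D(r)\big)\leq\log\det(1+\Pi^*\Pi).$$
Write $y_\lambda=y_\lambda(r_1)c_\lambda+y_\lambda'(r_1)s_\lambda$, where
$c_\lambda$ and $s_\lambda$ are the fundamental solutions of $y''=(q-\lambda)y$
at $r_1$. They are entire in $\lambda$. For $|\lambda|\leq2B$ they are bounded on
$[0,r]$ by $\exp(Cr^{3/2})$. Truncate their Taylor series in $\lambda$ at a
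degree of order $r^{3/2}$. This gives $\Pi=\Pi_1+\Pi_2$, where $\Pi_2$ has
Hilbert--Schmidt norm at most $1$, and $\Pi_1$ has rank at most $Cr^{3/2}$ and
norm at most $\exp(Cr^{3/2})$. Now
$\Pi^*\Pi\leq2\Pi_1^*\Pi_1+2\Pi_2^*\Pi_2$, and $\log\det(1+\cdot)$ is monotone
and subadditive on nonnegative operators. Hence
$$\int_0^r\Theta\leq Cr^3 .$$
We have $W'+W^2=V=q-2\Theta'$. Multiply by $\chi^2$, where $\chi$ is a cutoff
equal to $1$ on $[r,r+1]$ and supported in $[r-1,r+2]$, and integrate:
$$\int\chi^2W^2=\int\chi^2q+\int2\chi\chi'\,(W+2\Theta).$$
Since $\Theta\geq0$, the first estimate of \eqref{decay} follows.

\emph{The decay.} On $[r_1,\infty)$ the function $m_z=y_z'/y_z$ satisfies
$m_z'=q-z-m_z^2$. By comparison, $C^{-1}\leq m_z\leq C\sqrt r$. The difference
$k=m_0-m_\lambda$ satisfies $k'=\lambda-(m_0+m_\lambda)k$ and $|k(r_1)|\leq C$.
Thus $k\geq\lambda/(C\sqrt r)-Ce^{-r/C}$ for $r\geq r_1+1$. Integrating, we get
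$$|y_\lambda|\leq Ce^{-\lambda\sqrt r/C}|y_0|,\qquad|y_0|\geq e^{r/C}/C .$$
Let $\xi_0=v^{-1}\mathbf 1_{\{0\}}$, so that $\psi_0=\langle\Psi,\xi_0\rangle$.
Since $N>0$ everywhere and $D(r)\geq1+\Pi\Pi^*$, every $\eta\in L^2(0,r)$
satisfies
$$\int_r^\infty\psi_0^2\leq\langle D(r)^{-1}\xi_0,\xi_0\rangle
\leq\|\xi_0-\Pi\eta\|^2+\|\eta\|^2 .$$
Take $\eta=\mathbf 1_{[r-1,r]}/(vy_0)$. Then $\Pi\eta$ agrees with $\xi_0$ at
$\lambda=0$, and the right side is at most
$$C\int_{(0,b]}e^{-\lambda\sqrt r/C}\,d\sigma+Ce^{-r/C}\leq C\exp(-r^{1/4}/C).$$
For the last inequality, split the integral at $\lambda=r^{-1/4}$ and use
$\sigma\in\cM_b$. By the bound on $W$, the function $\log\psi_0$ varies by at
most $1$ on $[r,r+r^{-3}/C]$. So $\psi_0(r)^2\leq Cr^3\int_r^\infty\psi_0^2$,
which completes the proof.
\end{demo}

We call a function of $r$ \emph{moderate} if it is $O(\exp r^m)$ for some $m$.

\begin{lem}\label{state}
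Let $(g,\sigma,b)$ be a realization, with any choice of $X_0$.
\begin{itemize}
\item[(a)] The spectrum of $\Delta_g$ on $(\operatorname{ran}P)^\perp$ is
discrete. So for some $B>b$ there is no spectrum in $(b,B]$, and no cusp form in
$[0,B]$.
\item[(b)] Condition $(\star)$ holds for this $B$, with $q\geq B+2$ on
$[r_1,\infty)$.
\item[(c)] We have $w\leq\exp(-r^{1/5})$ for large $r$. The norm $\|D(r)\|$ is
moderate. So are the solutions of $\psi''=(V-z)\psi$ with bounded Cauchy data at
$0$, together with $\psi'$ and $\psi'-W\psi$, uniformly for bounded $z$.
\end{itemize}
\end{lem}

\begin{demo}
(a) If $u\perp\operatorname{ran}P$, then $\gamma_u(r)=-\int_r^\infty\psi_u\Psi$.
By \eqref{Ntail},
$\langle D\gamma_u,\gamma_u\rangle(r)\leq\int_r^\infty\psi_u^2$, which tends to
$0$. So \eqref{inter} gives
\begin{equation}\label{norm}
\int_0^\infty\psi_u^2=\int_0^\infty(u^\circ)^2
+\langle D(0)P_0^*u,P_0^*u\rangle .
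\end{equation}
Let $u$ range over a subset of $(\operatorname{ran}P)^\perp$ which is bounded in
the graph norm of $\Delta$. The components in $\cH_0$ form a precompact set. By
\eqref{inter} and \eqref{norm}, both $u^\circ$ and $(-\partial_r^2+q)u^\circ$ are
bounded in $L^2(0,\infty)$. Since $q\to\infty$, the functions $u^\circ$ form a
precompact set too. By \eqref{norm} again, so do the functions $u$.

(b) Let $z\leq B$ and let $u\in\cV_r$ be nonzero. Then $\cB_z(u)$ is the value of
the form of $\Delta-z$ at $u-PP^*u$, and this function is nonzero because
$N(r)>0$. So $\cB_z(u)>0$. By Lemma~\ref{GL}(c), $y_z$ has no zero for
$z\in[0,B]$.

We claim that $y_z\notin L^2$. Otherwise, by \eqref{inter}, $e_z\in L^2(X)$ and
$\langle D\gamma_{e_z},\gamma_{e_z}\rangle$ is bounded. Then $e_z$ is an
eigenfunction with eigenvalue at most $B$, so $e_z=P\xi$ and
$\gamma_{e_z}=\xi-N\xi$. Consequently
$$\langle D\gamma_{e_z},\gamma_{e_z}\rangle
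\geq\langle D\xi,\xi\rangle-2\|\xi\|^2
\geq\frac{\|\xi\|^4}{\langle N\xi,\xi\rangle}-2\|\xi\|^2\longrightarrow\infty,$$
a contradiction. Where $q-z\geq1$, a solution which is not in $L^2$ eventually
satisfies $y_zy_z'>0$, and this inequality persists once it holds. Compactness of
$[0,B]$ now provides $r_1$ and $C_0$.

(c) Here $\psi_0=\sqrt w$, so the bound on $w$ follows from \eqref{decay}. Since
$|q|\leq C_0(1+r)$, the norms of $Y$ and $Y'$ are moderate. Hence so are
$\|D\|$, $\Theta$, $\Theta'=2\langle Y',\Psi\rangle-\Theta^2$ and $V$. If
$\psi''=(V-z)\psi$ and $\zeta=\psi'-W\psi$, then
$$\psi'=W\psi+\zeta,\qquad\zeta'=-z\psi-W\zeta .$$
By \eqref{decay} and Gronwall's lemma, $\psi$ and $\zeta$ are moderate. Then
$\psi''$ is moderate, and so is $\psi'$.
\end{demo}

\subsection{Stability of realizations}

We prove Lemma~\ref{key1} in a stronger form, which also allows a small conformal
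change on a compact set.

\begin{prop}\label{stab}
Let $(g,\sigma,b)$ be a realization and let $\varphi$ be a smooth function
supported in the interior of $X_0$. For every large $R$ there is $\rho>0$ with
the following property. If $|s|\leq\sqrt{\eps_R}$, and if
$\tilde\sigma\in\cM_b$ satisfies $d(\sigma,\tilde\sigma)\leq\rho$, then there is
a realization $(\tilde g,\tilde\sigma,b)$ such that $\tilde g=e^{2s\varphi}g$ on
$X_0$ and the profile of $\tilde g$ lies in $\cF_R$.
\end{prop}

Lemma~\ref{key1} follows by taking $X_0\supset K$, $s=0$ and $R$ large, since the
modes are then close by Lemma~\ref{modes}(b).

\medskip
\begin{demo}
Let $B,C_0,r_1$ be given by Lemma~\ref{state}, and take $R>r_1$.

\emph{Step 1: changing the measure.} Keep the metric $g$ and fix $R$. The
operator $K_r=P_rP_r^*=\int e_\lambda\otimes e_\lambda\,d\sigma$ on $\cH_r$
depends norm-continuously on the measure for the weak topology, uniformly in
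$r\leq R+1$. Moreover,
$$\|D\|=(1-\|K_r\|)^{-1},\qquad D=1+P_r^*(1-K_r)^{-1}P_r .$$
Hence $\langle Da_1,a_2\rangle$ depends continuously on the measure, uniformly
for $a_1,a_2$ in a compact set of continuous functions of $\lambda$. The same
holds for the quantities
\begin{equation}\label{quant}
\begin{gathered}
\Theta=\langle D\Psi,\Psi\rangle,\qquad
\Theta'=\Theta^2+2\langle D\Psi,\Psi'\rangle,\qquad
y_z=\psi_z+\langle D\Psi,\gamma_{e_z}\rangle,\\
y_z'=\psi_z'+\Theta\psi_z+\langle D(\Psi'+\Theta\Psi),\gamma_{e_z}\rangle .
\end{gathered}
\end{equation}
Choose $\rho\leq1/R$ so small that, for $r\leq R+1$ and $z\in[0,B]$, replacing
$\sigma$ by $\tilde\sigma$ keeps $N>0$, at most doubles $\|D\|$, and changes the
quantities \eqref{quant} by at most $1/R$.

\emph{Step 2: a trial profile.} Fix $s$ and $\tilde\sigma$, and let
$\tilde w\in\cF_R$. Consider the $R$-perturbation with profile $\tilde w$ and
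with the old potential $V$. By Lemmas~\ref{modes}(b) and~\ref{state}(c), its
quantities $\psi_z$, $\psi_z'$ and $\langle e_z,e_{z'}\rangle_r$ differ on
$[0,R+1]$ from those of $g$ by at most $\sqrt{\eps_R}$ times a moderate function
of $R$. Such an error tends to $0$ even after multiplication by any moderate
function. The norm $\|D\|$ of Step~1 is moderate. So for large $R$ the perturbed
model with the measure $\tilde\sigma$ has $N>0$ on $[0,R+1]$. Its quantities
\eqref{quant} differ there by $o(1)$ from those of $(g,\sigma)$, uniformly in all
the choices. In particular its reduced potential $q_1$ satisfies $q_1-q=o(1)$ on
$[0,R+1]$.

Let $\chi$ be a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on
$[0,R]$ and supported in $[0,R+1)$. Put $\tilde q=\chi q_1+(1-\chi)q$.
Lemma~\ref{GL}(b) provides a smooth potential $\tilde V$, equal to $V$ on
$[0,R]$, for which $N>0$ everywhere and the reduced potential is $\tilde q$.

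For large $R$, the resulting model satisfies $(\star)$ with constants $2C_0$ and
$r_1$. Only the positivity of $\cB_B$ on $\cV_0$ remains to be checked. Suppose
it fails along a sequence $R\to\infty$, and choose elements $u_R$ of the
corresponding spaces $\cV_0$ with norm $1$ and $\cB_B(u_R)\leq0$. Their energy is
at most $B$. By \eqref{perp}, their mass near infinity is uniformly small. So a
subsequence converges, locally weakly in $H^1$ and without loss of mass, to an
element $u$ of norm $1$ in the space $\cV_0$ of $g$. The modes and the measures
converge, so $\cB_B(u)\leq0$ for $(g,\sigma)$. This contradicts
Lemma~\ref{state}(b).

By Lemma~\ref{profile}, the radial part $\tilde\psi_0$ of the $0$-mode of this
model is positive. It equals $\sqrt w$ on $[0,R]$, because it has the same Cauchy
data at $0$ and solves the same equation there. It satisfies \eqref{decay} with a
constant independent of $R$. Hence $\tilde\psi_0^2\in\cF_R$ for large $R$.

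\emph{Step 3: the fixed point.} The set $\log\cF_R$ is a nonempty closed convex
subset of the Fr\'echet space $C([0,\infty))$. Step~2 maps it to itself by
$\log\tilde w\mapsto2\log\tilde\psi_0$. This map is continuous, by
Lemma~\ref{modes}(b) and the formulas of Lemma~\ref{GL}(b). Its image is
relatively compact, by the bound on $W$ in \eqref{decay}. The Schauder--Tychonoff
theorem gives a fixed point. For this profile, $\tilde w=\tilde\psi_0^2$ is
smooth and $\tilde V=(\sqrt{\tilde w})''/\sqrt{\tilde w}$. The model is therefore
a cusp metric $\tilde g$.

Conditions (i) and (iii) of Definition~\ref{real} hold by construction. To prove
(ii), let $F$ be the transform of Fact~\ref{crit} for $(\tilde g,\tilde\sigma)$.
It is a contraction because $N>0$. The positivity of $\cB_B$ gives
$$\big\langle(\Delta-B)(1-F^*F)u,u\big\rangle\geq0$$
for $u\in C_c^\infty$, and hence for all $u$ in the domain of $\Delta$. The
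operator $1-F^*F$ is nonnegative and commutes with $\Delta$. So it vanishes on
the spectral subspace for $[0,B)$. By the intertwining relation, $F$ vanishes on
the spectral subspace for $(b,\infty)$. Since $F$ has dense range, $P=F^*$ is an
isometry onto the spectral subspace for $[0,b]$.
\end{demo}

\subsection{Raising the level}

We now prove Lemma~\ref{key2}. We first remove the cusp forms below the new
level, and then include the eigenvalues in $(b,b+1]$ in the measure.

\medskip
\noindent\emph{Removal of cusp forms.} Let $\mathcal N(g)$ be the dimension of
the space spanned by the cusp forms with eigenvalue at most $b+1$. Suppose that
$\mathcal N(g)>0$, and let $u$ be such a cusp form, with eigenvalue $z>b$. By
\eqref{dim}, there is a nonzero $z$-mode $e$ orthogonal to all cusp forms of
eigenvalue $z$. For $\varphi\in C_c^\infty(X)$, put
$$\mathfrak b_\varphi(u,e)=\int\varphi\,\big((n-2)\nabla u\cdot\nabla e-nz\,ue\big).$$

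We claim that $\mathfrak b_\varphi(u,e)\neq0$ for some $\varphi$. Otherwise the
identity $\Delta(ue)=2z\,ue-2\nabla u\cdot\nabla e$ shows that $U=ue$ satisfies
$$\tfrac{n-2}2\,\Delta U+2zU=0\quad\text{on }X .$$
By Lemmas~\ref{modes}(a) and~\ref{state}(c), $U$ and $\nabla U$ are integrable.
Test the equation with $\chi U/\sqrt{U^2+\epsilon^2}$, let $\epsilon\to0$, and
let the cutoff $\chi(r)$ tend to $1$ with bounded gradient. This gives $U=0$.
But by unique continuation the zero sets of $u$ and $e$ have empty interior, so
this is impossible.

Fix such a $\varphi$, and choose $X_0$ containing $K$ and the support of
$\varphi$ in its interior. Apply Proposition~\ref{stab} with
$\tilde\sigma=\sigma$ and $s=\sqrt{\eps_R}$. We obtain realizations
$(g_R,\sigma,b)$, which are as close as we wish to the given one. We show that
$\mathcal N(g_R)<\mathcal N(g)$ for large $R$.

Suppose not. Along a sequence $R\to\infty$, choose $\mathcal N(g)$ orthonormal
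cusp forms of $g_R$ with eigenvalues at most $b+1$. By Lemma~\ref{modes}(a) and
elliptic estimates, we may assume that they converge, locally smoothly and
without loss of mass, to orthonormal cusp forms of $g$. By dimension, the limits
with eigenvalue $z$ span all cusp forms of eigenvalue $z$. Let $u_R\to u_\infty$
be one of the corresponding sequences, with eigenvalues $z_R\to z$.

Let $e_*$ be any $z$-mode of $g$, and let $\chi$ be a cutoff going from $1$ to
$0$ on $[R-1,R]$. On $\{r\leq R\}$ we have $g_R=e^{2s\varphi}g$. Test the
equation of $u_R$ with $\chi e_*$, test that of $e_*$ with $\chi u_R$, and
subtract. The terms containing $\nabla\chi$ involve only $u_R^\perp$ and
$e_*^\perp$, so they are $O(\eps_R)=O(s^2)$. We obtain
$$(z_R-z)\int\chi u_Re_*=s\,\mathfrak b_\varphi(u_\infty,e_*)+o(s).$$
The choice $e_*=u_\infty$ gives $z_R-z=O(s)$. The choice $e_*=e$ then gives
$\mathfrak b_\varphi(u_\infty,e)=0$, because $e\perp u_\infty$. This holds for a
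basis of the cusp forms of eigenvalue $z$, which contradicts
$\mathfrak b_\varphi(u,e)\neq0$.

After finitely many such steps we reach a $(K,j,\eps)$-close realization
$(\tilde g,\sigma,b)$ with no cusp form in $[0,b+1]$.

\medskip
\noindent\emph{Addition of eigenvalues.} By Lemma~\ref{state}(a), $\tilde g$ has
finitely many eigenvalues $z_i$ in $(b,b+1]$ and no other spectrum there. By
\eqref{dim} they are simple, with eigenfunctions $e_{z_i}$. Put
$$\tau=\sum_i\|e_{z_i}\|^{-2}\delta_{z_i}.$$
Then $(\tilde g,\sigma+\tau,b+1)$ satisfies conditions (i) and (ii) of
Definition~\ref{real}. Condition (iii) follows by applying the next fact to each
atom in turn. This completes the proof of Lemma~\ref{key2}.

\begin{fact}\label{atom}
Let a cusp metric have no cusp form in $[0,B]$. Let $\sigma$ be a finite measure
on $[0,B]$, possibly zero, for which $P$ is an isometry and $q=cr+O(1)$ with
$c>0$. Suppose that $e_z$, with $z\leq B$, lies in $L^2(X)$ and is orthogonal to
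the range of $P$. Then the reduced potential for
$\sigma+\|e_z\|^{-2}\delta_z$ is also $cr+O(1)$.
\end{fact}

\begin{demo}
Put $\alpha=\|e_z\|^{-2}$. The new operator $P$ is an isometry, so the new $N$ is
positive definite. By the Schur complement formula, its determinant is
$J\det N$, where
$$J(r)=1-\alpha\langle e_z,e_z\rangle_r
-\alpha\langle D\gamma_{e_z},\gamma_{e_z}\rangle>0 .$$
Thus $J\to0$ at infinity, and $J'=-\alpha y_z^2$ by \eqref{inter}. So
$y_z\in L^2$, and the new reduced potential is $q+2\theta'$, where
$\theta=y_z^2/\int_r^\infty y_z^2$.

For large $r$, the function $m=-y_z'/y_z$ is finite and positive, and
$m'=m^2-q+z$. Compare it with $m_\pm=\sqrt{cr}\pm Cr^{-1/2}$, for a large
constant $C$. If $m>m_+$ at a sufficiently distant point, then
$(m-m_+)'\geq(m-m_+)^2$ from there on, and $m$ blows up. If $m<m_-$, then
$(m_--m)'\geq m_-(m_--m)$ from there on, and $m$ becomes negative. Hence
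$m=\sqrt{cr}+O(r^{-1/2})$. From
$$\theta(r)^{-1}=\int_r^\infty\exp\Big(-2\int_r^sm\Big)\,ds$$
we get $\theta=2\sqrt{cr}+O(r^{-1/2})$. Therefore
$\theta'=\theta(\theta-2m)=O(1)$.
\end{demo}

\subsection{Conformal prescription}

It remains to prove Theorem~\ref{th}. The tolerance in Lemma~\ref{key1} depends
on the part of the spectrum already prescribed. To obtain a function $\ell$
independent of $\mu$, we build a finitely branching tree of realizations in
advance.

\medskip
\noindent\emph{The tree.} Fix an integer $a\geq1$. Take a cusp metric with
$\sqrt w=\exp(-r^{3/2})$ for large $r$. Its potential is $\frac94r+O(1)$, so its
spectrum is discrete. Shrink it by a homothety into a metric $g_a$ whose first
positive eigenvalue exceeds $a$, and put $v=1/\Vol(g_a)$. By Fact~\ref{atom} with
$\sigma=0$, the triple $(g_a,v\delta_0,a)$ is a realization. This is the root of
the tree. The nodes of generation $j$ will have level $b_j=a+j$.

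Fix a base point in $X$. To a realization $S=(g,\sigma,b_j)$ we attach a compact
set $K(S)$. It contains $K_0$, the $j$-th set of a fixed exhaustion of $X$, the
$g$-ball of radius $j$ about the base point, and the compact set attached to the
parent of $S$. Lemma~\ref{key1} gives $\rho(S)\in(0,2^{-j}]$ such that every
measure in the compact set
$$\Sigma(S)=\{\sigma'\in\cM_{b_j}:\ d(\sigma,\sigma')\leq\rho(S)\}$$
belongs to a $(K(S),j,2^{-j})$-close realization. Applying Lemma~\ref{key2} to
that realization, we obtain for each $\sigma'\in\Sigma(S)$ a realization
$$S(\sigma')=(g',\sigma'+\tau,b_j+1)$$
which is $(K(S),j,2^{1-j})$-close to $S$. Cover $\Sigma(S)$ by finitely many of
the open balls with centre $\sigma'$ and radius $\rho(S(\sigma'))/2$. The
corresponding realizations $S(\sigma')$ are the children of $S$.

Each generation is finite. So there is $\ell_{a,j}\in(0,1/2]$ such that
$$\ell_{a,j}\,\tau(\R)\leq\rho(S')/4$$
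for every node $S'$ of generation $j+1$, where $\tau$ is the measure added at
$S'$. We carry out this construction for every $a$, and define
$$\ell(\lambda)=\min\{\ell_{a,j}:\ a+j\leq\lambda\}\quad(\lambda\geq1),
\qquad\ell(\lambda)=1\quad(\lambda<1).$$

\medskip
\noindent\emph{Choice of a branch.} Let $\mu$ satisfy the hypotheses of the
theorem, and choose an integer $a\geq1$ such that \eqref{gap} holds for all
$\lambda\geq a$. We construct a branch $(S_j)$ of the $a$-th tree, together with
measures $\sigma^{(j)}\in\Sigma(S_j)$. Each $\sigma^{(j)}$ will be equivalent to
$\mu|_{[0,b_j]}$, and $\sigma^{(j+1)}$ will extend $\sigma^{(j)}$.

Start with $\sigma^{(0)}=v\delta_0+\epsilon\,e^{-1/\lambda}\mu|_{(0,a]}$, for a
small $\epsilon>0$. Given $S_j$ and $\sigma^{(j)}$, choose a child
$S_{j+1}=S(\sigma')$ such that $d(\sigma',\sigma^{(j)})\leq\rho(S_{j+1})/2$. Each
atom $\alpha\delta_z$ of the corresponding measure $\tau$ lies in the closure of
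an open interval $I\subset(b_j,b_j+1)$ of length $\ell_{a,j}$. By \eqref{gap},
$\mu(I)>0$. Replace the atom by $\alpha\,\mu|_I/\mu(I)$. Add the resulting
measures to $\sigma^{(j)}$, together with a positive multiple of
$\mu|_{(b_j,b_j+1]}$ of mass at most $\rho(S_{j+1})/4$. The sum $\sigma^{(j+1)}$
has the required properties.

The $\sigma^{(j)}$ are the restrictions of a locally finite measure $\sigma$
equivalent to $\mu$. Write $S_j=(g_j,\sigma_j,b_j)$. Since
$d(\sigma_j,\sigma^{(j)})\leq2^{-j}$, the measures $\sigma_j$ converge vaguely to
$\sigma$.

\medskip
\noindent\emph{The limit.} The metrics $g_j$ converge smoothly on compact sets to
a metric $g$ conformal to $\mathcal C$. On $K(S_j)$ we have
$|\log(g/g_j)|\leq4$. So the $g$-distance from the base point to the complement
of $K(S_j)$ is at least $e^{-2}j$, and $g$ is complete. Each $g_j$ has volume
$1/v$, so $\Vol(g)\leq1/v$. The modes of $g_j$ converge in $L^2_{\rm loc}$,
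locally uniformly in $\lambda$, to solutions $e_\lambda$ of
$\Delta_ge_\lambda=\lambda e_\lambda$. These are nonzero by the normalization on
$K_0$.

Let $F_j$ and $F$ be the transforms of Fact~\ref{crit} for $g_j$ and $g$, and let
$u\in C_c^\infty(X)$. For $T>0$, let $\chi_T$ be continuous with values in
$[0,1]$, equal to $1$ on $[0,T]$ and supported in $[0,T+1]$. When $b_j\geq T+1$,
condition (ii) of Definition~\ref{real} and the spectral theorem give
$$0\leq\|u\|_{g_j}^2-\int\chi_T\,(F_ju)^2\,d\sigma_j\leq T^{-1}\|du\|_{g_j}^2 .$$
Let $j\to\infty$ and then $T\to\infty$. We find $\|Fu\|_{L^2(\sigma)}=\|u\|_g$.
By Fact~\ref{crit}, $F$ is a unitary operator from $L^2(X,g)$ onto $L^2(\sigma)$
which carries $\Delta_g$ to $A_\sigma$. Since $\sigma$ and $\mu$ are equivalent,
$A_\sigma$ is unitarily equivalent to $A_\mu$. This proves Theorem~\ref{th}.

\medskip
For Corollary~\ref{cor1}, take $\mu=\sum_k2^{-k}\delta_{\nu_k}$. If
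$\nu_k\leq\lambda<\nu_{k+1}$ with $k$ large, then
$\nu_{k+1}-\lambda<\ell(\nu_{k+1})\leq\ell(\lambda)$, so \eqref{gap} holds. For
Corollary~\ref{cor2}, the spectral measure of a cyclic vector has an atom at $0$
and charges every interval in a half-line. For Corollary~\ref{cor3}, enumerate
the countably many diffeomorphism types of closed connected manifolds of
dimension at least two. Choose a conformal class and a point on each, and let
$\ell_1,\ell_2,\ldots$ be the functions given by the theorem. Take an increasing
sequence starting at $0$ and tending to infinity which satisfies the gap
condition of Corollary~\ref{cor1} for the positive nonincreasing function
$\min_{i\leq\lambda+1}\ell_i(\lambda)$. It then satisfies this condition for each
$\ell_i$.

\begin{thebibliography}{LWZ26}
{\small
\bibitem[An91]{an91} M.~T.~Anderson, Remarks on the compactness of isospectral
sets in low dimensions, \emph{Duke Math. J.} 63 (1991), 699--711.

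\bibitem[Ca91]{ca91} J.~Cao, The existence of generalized isothermal coordinates
for higher dimensional Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 324
(1991), 901--920.

\bibitem[CdV83]{cdv83} Y.~Colin de Verdi\`ere, Pseudo-laplaciens II,
\emph{Ann. Inst. Fourier} 33 (1983), 87--113.

\bibitem[CdV86]{cdv86} Y.~Colin de Verdi\`ere, Sur la multiplicit\'e de la
premi\`ere valeur propre non nulle du laplacien, \emph{Comment. Math. Helv.} 61
(1986), 254--270.

\bibitem[CdV87]{cdv87} Y.~Colin de Verdi\`ere, Construction de laplaciens dont
une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ec. Norm. Sup.} 20
(1987), 599--615.

\bibitem[CPR19]{cpr} Y.~Chitour, D.~Prandi and L.~Rizzi, Weyl's law for singular
Riemannian manifolds, arXiv:1903.05639.

\bibitem[Da05]{da05} M.~Dahl, Prescribing eigenvalues of the Dirac operator,
\emph{Manuscripta Math.} 118 (2005), 191--199.

\bibitem[ESI86]{esi86} A.~El Soufi and S.~Ilias, Immersions minimales, premi\`ere
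valeur propre du laplacien et volume conforme, \emph{Math. Ann.} 275 (1986),
257--267.

\bibitem[GL51]{gl51} I.~M.~Gel'fand and B.~M.~Levitan, On the determination of a
differential equation from its spectral function, \emph{Izv. Akad. Nauk SSSR Ser.
Mat.} 15 (1951), 309--360.

\bibitem[GT96]{gt96} F.~Gesztesy and G.~Teschl, On the double commutation method,
\emph{Proc. Amer. Math. Soc.} 124 (1996), 1831--1840.

\bibitem[Gu04]{gu04} P.~Gu\'erini, Prescription du spectre du laplacien de
Hodge-de~Rham, \emph{Ann. Sci. \'Ec. Norm. Sup.} 37 (2004), 270--303.

\bibitem[G\"u93]{gu93} M.~G\"unther, Conformal normal coordinates, \emph{Ann.
Global Anal. Geom.} 11 (1993), 173--184.

\bibitem[HSS91]{hss91} R.~Hempel, L.~A.~Seco and B.~Simon, The essential spectrum
of Neumann Laplacians on some bounded singular domains, \emph{J. Funct. Anal.}
102 (1991), 448--483.

\bibitem[Ja08]{ja08} P.~Jammes, Prescription du spectre du laplacien de
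Hodge-de~Rham dans une classe conforme, \emph{Comment. Math. Helv.} 83 (2008),
521--537; arXiv:math/0601738.

\bibitem[Ja11]{ja11} P.~Jammes, Prescription de la multiplicit\'e des valeurs
propres du laplacien de Hodge-de~Rham, \emph{Comment. Math. Helv.} 86 (2011),
967--984.

\bibitem[JL19]{jl19} S.~Jitomirskaya and W.~Liu, Noncompact complete Riemannian
manifolds with dense eigenvalues embedded in the essential spectrum of the
Laplacian, \emph{Geom. Funct. Anal.} 29 (2019), 238--257.

\bibitem[JL20]{jl20} S.~Jitomirskaya and W.~Liu, Noncompact complete Riemannian
manifolds with singular continuous spectrum embedded into the essential spectrum
of the Laplacian, I, \emph{Trans. Amer. Math. Soc.} 373 (2020), 5885--5902.

\bibitem[Kh12]{kh12} A.~Khrabustovskyi, Periodic Riemannian manifold with
preassigned gaps in spectrum of Laplace--Beltrami operator, \emph{J. Differential
Equations} 252 (2012), 2339--2369.

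\bibitem[Ko93]{ko93} N.~Korevaar, Upper bounds for eigenvalues of conformal
metrics, \emph{J. Differential Geom.} 37 (1993), 73--93.

\bibitem[Lo96]{lo96} J.~Lohkamp, Discontinuity of geometric expansions,
\emph{Comment. Math. Helv.} 71 (1996), 213--228.

\bibitem[LP76]{lp76} P.~D.~Lax and R.~S.~Phillips, \emph{Scattering theory for
automorphic functions}, Ann. of Math. Studies 87, Princeton, 1976.

\bibitem[LWZ26]{lwz26} Y.~Li, Y.~Wu and J.~Zhou, Shortest closed geodesics on
three-dimensional isospectral manifolds, arXiv:2609.28380.

\bibitem[OPS88]{ops88} B.~Osgood, R.~Phillips and P.~Sarnak, Compact isospectral
sets of surfaces, \emph{J. Funct. Anal.} 80 (1988), 212--234.

\bibitem[Po03]{po03} O.~Post, Periodic manifolds with spectral gaps,
\emph{J. Differential Equations} 187 (2003), 23--45.

\bibitem[PS85]{ps85} R.~S.~Phillips and P.~Sarnak, On cusp forms for co-finite
subgroups of $PSL(2,\R)$, \emph{Invent. Math.} 80 (1985), 339--364.

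\bibitem[Sa94]{sa94} A.~L.~Sakhnovich, Dressing procedure for solutions of
nonlinear equations and the method of operator identities, \emph{Inverse
Problems} 10 (1994), 699--710.
}
\end{thebibliography}
\end{document}
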